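\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Cl}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\Dsf}{\Delta^{\mathrm{sf}}}
\newcommand{\Dpc}{\Delta^{\mathrm{pc}}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Uniqueness of the infinite FK cluster and signed percolation\\
in all Gibbs states of Ising spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
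\maketitle

\begin{abstract}
Gandolfi, Newman and Stein expressed the magnetization and the two-replica
overlap of the $\pm J$ Ising model through the signed companions of the
infinite Fortuin--Kasteleyn (FK) cluster. Their theorems assume that the state
has at most one infinite FK cluster, that it is extremal, and that the
companions have densities.

We prove that frustration forces the first assumption. Consider $\Z^d$,
$d\ge2$, with independent couplings that take both signs. For almost every
coupling realization and all $\beta$ above an explicit $\beta_d$, every Gibbs
state has exactly one infinite FK cluster. No translation invariance is needed,
and the state may depend on the couplings in any way. We have $\beta_3<0.76$,
below the numerically observed spin-glass transition. For symmetric couplings in
high dimension there is at most one infinite FK cluster at every positive
temperature. The statement is false for the ferromagnet in $d\ge3$.

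In these regimes the other two assumptions can be dropped as well: in all Gibbs
states, the absolute sampled magnetization and overlap are almost surely
asymptotic to the corresponding companion imbalances.
\end{abstract}

\tableofcontents

\section{Introduction}

An infinite Fortuin--Kasteleyn (FK) cluster~\cite{FK} carries the spontaneous
magnetization of an Ising ferromagnet. In the Edwards--Anderson spin
glass~\cite{EA} the same cluster is expected to appear well inside the
paramagnetic phase, and order has to be read from a finer feature. Machta,
Newman and Stein~\cite{MNS} proposed a density difference between two-replica
clusters. Recently Gandolfi, Newman and Stein~\cite{GNS} obtained exact
formulas of this kind for the $\pm J$ model. They split the infinite FK cluster
into two \emph{companions}, according to the product of the couplings along open
paths, and showed that the difference of the companion densities gives the
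magnetization density. The same construction in two replicas gives the overlap
\cite[Theorems~5.7 and~8.5]{GNS}.

These formulas are conditional. The states must be extremal and the densities
must exist. Above all, each state must have at most one infinite FK cluster.
This \emph{$0/1$ property} is also assumed in the correspondence between spin
states and FK states, both in~\cite{GNS} and in the ferromagnetic theory of
Biskup, Borgs, Chayes and Koteck\'y~\cite{BBCK}.

The known proofs of the $0/1$ property rest on the Burton--Keane
argument~\cite{BK}. Gandolfi, Keane and Newman~\cite{GKN} applied it to
translation-invariant joint laws of couplings and bonds, such as limits with
periodic boundary conditions. Pei's bound on the number of infinite two-replica
blue clusters~\cite{Pei1}, and his proof of blue percolation in high
dimension~\cite{Pei2}, also concern periodic joint limits. For arbitrary fixed
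couplings, De Santis and Gandolfi~\cite{DSG} proved that an infinite FK cluster
\emph{exists} at low temperature. We know of no low-temperature uniqueness
theorem that covers all Gibbs states. There are two obstacles. At fixed
couplings there is no translation invariance, and frustration can forbid the
opening of a bond. Moreover, the conclusion can fail: the interface states of
Dobrushin~\cite{Dob} for the ferromagnet have more than one infinite FK cluster.

In this paper we show that any positive density of frustration rules out such
behavior. Let the couplings be independent and equal to $+1$ with probability
$\lambda\in(0,1)$, and to $-1$ otherwise. Put
\begin{equation}\label{eq:betad}
 \beta_d:=\inf_{b:\ \sinh 2b>1}\Bigl\{\frac{4b}{d}-2\log\theta(b)\Bigr\},
 \qquad
 \theta(b):=\frac{1+\bigl(1-(\sinh 2b)^{-4}\bigr)^{1/8}}{2}.
\end{equation}
Theorem~\ref{thm:unique} states that, for almost every coupling realization,
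\emph{every Gibbs state at every $\beta>\beta_d$ has exactly one infinite FK
cluster}. The threshold does not depend on $\lambda$. Since $\theta(1/2)>0.955$,
the choices $b=1/2$ and $b=(\log d)/8$ give
\begin{equation}\label{eq:values}
 \beta_d<\frac2d+0.093,
 \qquad\qquad
 \beta_d\le\frac{\log d+O(1)}{2d}\quad(d\to\infty).
\end{equation}
In particular $\beta_3<0.76$. Simulations place the transition of the symmetric
three-dimensional model at $\beta\approx0.91$~\cite{Janus}, so the theorem
covers the whole observed spin-glass phase. For $\lambda=1/2$ and large $d$,
Theorem~\ref{thm:alltemp} gives the $0/1$ property at \emph{every} positive
temperature.

We then return to the order parameters. In the same regimes,
Theorem~\ref{thm:order} shows that
\[
 |\text{overlap in }B_n|-(\text{companion imbalance in }B_n)\longrightarrow0
 \quad\text{almost surely}
\]
along the cubes $B_n$, for all pairs of Gibbs states, and likewise for the
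magnetization. Neither extremality nor the existence of densities is assumed.
For extremal states we also obtain an exact formula at each site.

Two limits of these results should be stated. We do not prove that a spin-glass
phase exists. We also leave open the $0/1$ property at those $\beta\le\beta_d$
for which the Gibbs state is not unique; for $\lambda=1/2$ and large $d$ we show
that there are no such $\beta$.

\section{Sketch of the argument}

The scheme is that of Burton and Keane: we bound the number of certain local
structures from above, and show that nonuniqueness would create too many of
them. Trifurcations cannot serve, because two clusters separated by a single
interface need not produce any. We count \emph{bridges} instead. These are open
edges whose removal leaves two infinite pieces.

The upper bound holds for all couplings. A Peierls estimate shows that a fixed
fraction of every large contour is open. As in the density estimates for minimal
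surfaces, it follows that every large and nearly isolated piece of a cluster
fills a positive fraction of the surrounding box. A box has room for only
boundedly many such pieces, and so $B_{3n}$ contains $O((\log n)^4)$ bridges.

The lower bound uses the disorder. Two infinite clusters must come close to each
other, next to a frustrated plaquette, at about $n/(\log n)^2$ places or more.
The two ways around a frustrated plaquette have opposite coupling products.
Whatever the spins of the two clusters, one of the two routes can therefore be
opened, and it creates a bridge. This step replaces insertion tolerance, and it
is the step that fails for the ferromagnet.

The steps appear in the following order:
\begin{itemize}
\item Lemmas~\ref{lem:count} and~\ref{lem:peierls}: large contours are partly
open when $\beta>\beta_d$.
\item Proposition~\ref{prop:bridges}: there are few bridges.
\item Lemmas~\ref{lem:typical}--\ref{lem:surgery}: two infinite clusters would
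create many bridges.
\item Theorems~\ref{thm:unique} and~\ref{thm:alltemp}: the $0/1$ property holds
in all Gibbs states.
\item Theorem~\ref{thm:order} and its corollaries: the order parameters are
companion imbalances.
\end{itemize}

\section{The \texorpdfstring{$\pm1$}{+/-1} random-interaction Ising model and
its contours}

\subsection{Summary of notation}

Throughout, $d\ge2$, $0<\beta<\infty$ and $p=1-e^{-2\beta}$.

\begin{itemize}
\item \textbf{Lattice:} $|x|$ is the supremum norm, in which all distances and
diameters are measured, $B_n(x)=\{y:|y-x|\le n\}$ and $B_n=B_n(0)$.
Connectedness refers to nearest-neighbor edges. For $K\subset\Z^d$,
$\overline E_K$ is the set of edges meeting $K$, and $\partial K$ is the set of
edges with exactly one endpoint in $K$, called the \emph{inner} endpoint. A
\emph{plaquette} is a cycle of length four.

\item \textbf{Couplings:} under $P_\lambda$ the $J_e\in\{\pm1\}$ are independent
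with $P_\lambda(J_e=1)=\lambda$. A plaquette is \emph{frustrated} if the product
of its couplings is $-1$.

\item \textbf{Spins:} a Gibbs state $\mu$ is a solution of the DLR equations for
the weights $\exp(\beta\sum J_{xy}\omega_x\omega_y)$. The edge $xy$ is
\emph{satisfied} if $J_{xy}\omega_x\omega_y=1$.

\item \textbf{Bonds:} given $\omega$, each satisfied edge is open
($\eta_e=1$) independently with probability $p$, and all other edges are closed.
The law $\pi$ of $(\omega,\eta)$ is the Edwards--Sokal (ES) lift of
$\mu$~\cite{ES}, and $\nu$ is the law of $\eta$.

\item \textbf{Clusters:} $\Cl(x)$ is the open cluster of $x$, and $N_\infty$ is
the number of infinite clusters.
\end{itemize}

The lift has the following local description \cite[Theorem~3.3]{GNS}. Let
$\Lambda$ be finite. Given the spins off $\Lambda$ and the bonds off
$\overline E_\Lambda$, the law of the remaining variables is proportional to
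\begin{equation}\label{eq:ES}
 p^{\#\{\text{open edges in }\overline E_\Lambda\}}
 (1-p)^{\#\{\text{closed edges in }\overline E_\Lambda\}}\,
 \mathbf 1\{\text{the open edges in }\overline E_\Lambda
 \text{ are satisfied}\}.
\end{equation}
We use two consequences.
\begin{itemize}
\item[(ES1)] Each configuration allowed by \eqref{eq:ES} has conditional
probability at least $2^{-|\Lambda|}\min(p,1-p)^{|\overline E_\Lambda|}$.
\item[(ES2)] Given $\eta$ and the spins on the infinite clusters, the finite
clusters choose between their two compatible spin assignments independently and
fairly. Indeed, flipping a finite cluster preserves \eqref{eq:ES}.
\end{itemize}

\subsection{Contours}

A \emph{contour} is a set $\gamma=\partial K$, where $K$ is finite and nonempty
and both $K$ and its complement are connected. It \emph{surrounds} the sites of
$K$. We have
\begin{equation}\label{eq:iso}
 |\gamma|\ge|K|^{1-1/d}\ge|K|^{1/2},\qquad |\gamma|>\operatorname{diam}K .
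\end{equation}
The first bound is the isoperimetric inequality. The second holds because every
coordinate hyperplane that meets $K$ contains an edge of $\gamma$.

For a finite connected set $H$, let $\widehat H$ be the complement of the
infinite component of $\Z^d\setminus H$. Then $\partial\widehat H$ is a contour,
it surrounds $H$, and $\partial\widehat H\subset\partial H$.

Contour counts with exponential rate $O(d^{-1}\log d)$ are due to Lebowitz and
Mazel~\cite{LM} and to Balister and Bollob\'as~\cite{BB}. We need a bound that
is also good for $d=3$. The proof below combines an exploration in the style of
Ruelle~\cite{Rue} with the familiar device of assigning disjoint events to
distinct cutsets; see, for instance,~\cite{EST}.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item[\textup{(a)}] Any two edges of a contour are joined by a chain of its
edges in which consecutive edges lie in a common plaquette.
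\item[\textup{(b)}] For every $\beta'>\beta_d$ there is $C$ such that, for all
$m,a\ge1$, at most $C(m+a)^de^{\beta'a}$ contours of size $a$ surround a site of
$B_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix orderings of the edges and of the plaquettes, and fix an edge $uv$. Given
$s\in\{\pm1\}^{\Z^d}$ with $s_u=-1$ and $s_v=1$, run the following algorithm.
Start with $F=\{uv\}$. As long as some plaquette contains an odd number of edges
of $F$, inspect the four spins of the first such plaquette, and add to $F$ its
first edge that is not in $F$ and has disagreeing endpoints. Such an edge
exists, because $F$ consists of disagreeing edges and a plaquette has an even
number of those. Each step inspects at most two new sites.

Let $\gamma=\partial K$ be a contour of size $a$ with $u\in K$ and $v\notin K$.
Let $s^K$ equal $-1$ on $K$ and $+1$ elsewhere. On the input $s^K$ the algorithm
stops with a nonempty $F\subset\gamma$ that meets every plaquette evenly.
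Plaquettes generate the cycle space, so $F=\partial K'$ for some set $K'$. The
indicator of $K'$ is constant on the connected sets $K$ and $\Z^d\setminus K$.
Hence $F=\gamma$, which proves (a).

The set $T_K$ of inspected sites has at most $2a$ elements and contains all
endpoints of $\gamma$. On the event $\{s=s^K\text{ on }T_K\}$ the output is
$\gamma$. These events are therefore disjoint for distinct $K$.

Choose $b$ with $4b/d-2\log\theta(b)<\beta'$, and choose two coordinate
directions $i\ne j$. Let $\phi$ be the product, over all lattice planes parallel
to these two directions, of the plus state of the square-lattice Ising model at
inverse temperature $b$. By the Onsager--Yang formula~\cite{Yang,BGJS},
$\phi(s_x=1)=\theta(b)$. Let $a_{ij}$ be the number of edges of $\gamma$ in the
directions $i$ and $j$. Flipping the spins of $K$, and then using the FKG
inequality, gives
\[
 \phi(s=s^K\text{ on }T_K)=e^{-2ba_{ij}}\,\phi(s=1\text{ on }T_K)
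 \ge e^{-2ba_{ij}}\,\theta(b)^{2a}.
\]
Thus at most $e^{\beta'a}$ of these contours have $a_{ij}\le 2a/d$. By
averaging, every contour has this property for some pair $i,j$. Finally, by
\eqref{eq:iso}, a contour of size $a$ that surrounds a site of $B_m$ has its
inner endpoints in $B_{m+a}$. Summing over $i,j$ and over $uv$ proves (b).
\end{proof}

\section{Bridges of the infinite FK clusters}\label{sec:bridges}

In this section $\beta>\beta_d$, the couplings $J\in\{\pm1\}^E$ are arbitrary
($E$ being the edge set), and $\pi$ is the lift of an arbitrary Gibbs state. All
constants, and the meaning of ``$n$ large'', depend only on $d$ and $\beta$. Put
\[
 \ell=\ell_n:=\lceil(\log n)^2\rceil .
\]

\subsection{Large contours are partly open}

For completely closed contours, the next estimate is a form of the Peierls
argument of De Santis and Gandolfi~\cite{DSG}.

\begin{lemma}\label{lem:peierls}
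There is $\alpha\in(0,1)$ such that the event
\[
 \G_n:=\left\{\begin{array}{c}
 \text{every contour $\gamma$ with $|\gamma|\ge\ell$ that surrounds a site of
 $B_{3n}$}\\
 \text{has more than $\alpha|\gamma|$ open edges}\end{array}\right\}
\]
satisfies $\pi(\G_n^c)\le Cn^de^{-c\ell}$. Moreover, there is $\chi<\infty$ such
that
\begin{equation}\label{eq:chi}
 \E_\pi\bigl[\,|\Cl(x)|\,\mathbf 1\{|\Cl(x)|<\infty\}\bigr]\le\chi
 \qquad\text{for all }x .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma=\partial K$ have size $a$, and let $O$ be its number of open edges.
Condition on the spin configuration up to a flip of $K$. The two possible
configurations satisfy $k$ and $a-k$ edges of $\gamma$, for some $k$, and their
probabilities are proportional to $e^{2\beta k}$ and $e^{2\beta(a-k)}$. For
$t\in(0,1)$ write $1-p+pt=e^{-2\beta}w$, where $w=1+t(e^{2\beta}-1)$. The
conditional expectation of $t^O$ equals
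\[
 \frac{w^k+w^{a-k}}{e^{2\beta k}+e^{2\beta(a-k)}}
 \le\frac{2w^a}{2e^{\beta a}} .
\]
Hence $\pi(O\le\alpha a)\le(t^{-\alpha}we^{-\beta})^a$. Fix
$\beta'\in(\beta_d,\beta)$. Choose $t$ and then $\alpha$ so small that
$t^{-\alpha}we^{\beta'-\beta}<1$. Lemma~\ref{lem:count}(b) and a union bound
give the first assertion.

If $k\le|\Cl(x)|<\infty$, then $x$ is surrounded by a closed contour of size at
least $\sqrt k$. By the same union bound this has probability at most
$Ce^{-c\sqrt k}$, which gives \eqref{eq:chi}.
\end{proof}

\subsection{Counting bridges}

Call $D\subset\Z^d$ a \emph{piece} if it meets $B_{3n}$, has at least $\ell^2$
sites, is connected by the open edges inside it, and $\partial D$ contains at
most two open edges. A piece may be infinite.

\begin{lemma}\label{lem:pieces}
There is $N_*<\infty$ such that, for large $n$, on $\G_n$ every family of
disjoint pieces has at most $N_*$ members.
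\end{lemma}

\begin{proof}
Let $D$ be a piece and $x\in D\cap B_{3n}$. Let $D_r$ be the set of sites reached
from $x$ by an open path in $D$ of at most $r$ steps, and put $v_r=|D_r|$. For
$r\ge\ell^2$ we have $v_r\ge\ell^2$. By \eqref{eq:iso}, the contour
$\partial\widehat{D_r}$ then has size at least $v_r^{1-1/d}\ge\ell$. On $\G_n$
it has more than $\alpha v_r^{1-1/d}$ open edges, and all but two of them end in
$D_{r+1}\setminus D_r$. If $\alpha\ell\ge4$, it follows that
\[
 v_{r+1}-v_r\ge\frac{\alpha v_r^{1-1/d}-2}{2d}
 \ge\frac{\alpha}{4d}\,v_r^{1-1/d}.
\]
Since $(1+z)^{1/d}\ge1+(2^{1/d}-1)z$ on $[0,1]$, we get
$v_{r+1}^{1/d}\ge v_r^{1/d}+c$ with $c=(2^{1/d}-1)\alpha/(4d)$. For
$n\ge2\ell^2$ this yields $|D\cap B_{4n}|\ge v_n\ge(cn/2)^d$. As
$|B_{4n}|\le(9n)^d$, we may take $N_*=\lceil(18/c)^d\rceil$.
\end{proof}

\begin{definition}
A \emph{bridge} is an open edge whose removal leaves its endpoints in two
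distinct infinite clusters. We write $Y_n$ for the number of bridges with both
endpoints in $B_{3n}$.
\end{definition}

\begin{proposition}\label{prop:bridges}
We have $\pi(1\le N_\infty\le N_*)=1$, and $\E_\pi Y_n\le C\ell^2$ for large
$n$.
\end{proposition}

\begin{proof}
By the Borel--Cantelli lemma, $\G_n$ almost surely holds for all large $n$.
Every infinite cluster that meets $B_{3n}$ is a piece, so $N_\infty\le N_*$. If
all clusters meeting $B_n$ were finite, their union would be a finite connected
set with closed boundary. This contradicts $\G_n$ for large $n$, so
$N_\infty\ge1$.

Now work on $\G_n$ and remove the $Y_n$ bridges. Form a graph whose edges are
the removed bridges and whose vertices are the resulting clusters incident to
them. This graph is a forest, since a bridge lies on no open cycle. A leaf is an
entire side of a bridge. It is therefore infinite, and it is a piece. So there
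are at most $N_*$ leaves. Consequently the forest is a union of at most $2N_*$
edge-disjoint paths whose interior vertices have degree two.

Along each path, divide the interior vertices into consecutive groups of
$\ell^2$, leaving a remainder of fewer than $\ell^2$. The union of a group has
exactly two open boundary edges, so it is a piece. Hence there are at most $N_*$
groups in total. A path with $g$ groups has at most $(g+1)\ell^2$ edges, and
thus $Y_n\le3N_*\ell^2$ on $\G_n$. Therefore
\[
 \E_\pi Y_n\le3N_*\ell^2+d\,|B_{3n}|\,\pi(\G_n^c)\le C\ell^2 .\qedhere
\]
\end{proof}

\section{Frustration and uniqueness of the infinite FK cluster}

\subsection{Well-frustrated couplings}

For even $R\ge2$, partition $\Z^d$ into the translates of $\{1,\dots,R\}^d$ by
$R\Z^d$, which we call \emph{cubes}. A cube is \emph{frustrated} if it contains
a frustrated plaquette. Let $U_R$ be the union of the unfrustrated cubes.

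\begin{definition}\label{def:wf}
The couplings $J$ are \emph{well frustrated} if for every $\alpha>0$ there is an
even $R$ with the following property. For all large $n$, every contour $\gamma$
with $|\gamma|\ge\ell_n$ that surrounds a site of $B_{3n}$ has at most
$\alpha|\gamma|$ edges with inner endpoint in $U_R$.
\end{definition}

This condition involves neither a temperature nor a state. It holds for every
periodic $J$ with a frustrated plaquette, since then $U_R$ is empty for large
$R$.

\begin{lemma}\label{lem:typical}
If $0<\lambda<1$, then $P_\lambda$-almost every $J$ is well frustrated.
\end{lemma}

\begin{proof}
A plaquette is unfrustrated with probability $\rho=(1+(2\lambda-1)^4)/2<1$, and
a cube contains $R^d/4$ disjoint plaquettes. So the cubes are unfrustrated
independently, each with probability at most $\rho^{R^d/4}$.

Let $\gamma$ have size $a$ and surround a site of $B_{3n}$. By
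Lemma~\ref{lem:count}(a), some walk of at most $2a$ steps, each of norm at most
one, visits all inner endpoints of $\gamma$ and starts in $B_{3n+a}$. Extend it
to exactly $2a$ steps by standing still, and record its cube at the times
$0,R,2R,\dots$. This gives a sequence of $k=\lfloor2a/R\rfloor+1$ cubes in which
consecutive cubes are at distance at most one. There are at most
$(6n+2a+1)^d3^{dk}$ such sequences. All inner endpoints lie in the at most
$3^dk$ cubes that are within distance one of a recorded cube.

If more than $\alpha a$ edges of $\gamma$ have their inner endpoint in $U_R$,
then at least $\alpha a/(2dR^d)$ of these cubes are unfrustrated. The
probability that this happens for some $\gamma$ of size $a$ is thus at most
\[
 (6n+2a+1)^d\,3^{dk}\,2^{3^dk}\,\rho^{\alpha a/(8d)} .
\]
For $R$ large, depending on $d$, $\lambda$ and $\alpha$, this is at most
$C(n+a)^d\rho^{\alpha a/(16d)}$. The sum over $a\ge\ell_n$ and over $n$ is
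finite. Apply the Borel--Cantelli lemma with $\alpha=1,\frac12,\frac13,\dots$.
\end{proof}

\subsection{Contacts between infinite clusters}

Fix a well-frustrated $J$, a value $\beta>\beta_d$ and the lift $\pi$ of a Gibbs
state. Take $\alpha$ from Lemma~\ref{lem:peierls}, and take the corresponding
$R$ from Definition~\ref{def:wf}. Constants and ``$n$ large'' may now depend on
$J$ as well. Let
\[
 W:=U_R\cup\{x:|\Cl(x)|<\infty\}.
\]
A site outside $W$ belongs both to an infinite cluster and to a frustrated cube.

\begin{lemma}\label{lem:W}
For large $n$, on $\G_n$ every connected component $H$ of $W$ that meets
$B_{3n}$ is finite and satisfies $|\partial\widehat H|<\ell$.
\end{lemma}

\begin{proof}
Suppose that $H$ violates the claim. If $H$ is finite, put $H'=H$. Otherwise
take a connected subset of $H$ that has $\ell^2$ sites and meets $B_{3n}$, and
obtain $H'$ by adding all finite clusters that meet this subset. In both cases
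$H'\subset W$ is finite and connected, it contains every finite cluster that it
meets, and the contour $\gamma=\partial\widehat{H'}$ has size at least $\ell$.

The inner endpoint of an open edge of $\gamma$ lies in $H'$. It cannot belong to
a finite cluster, because the edge leaves $H'$. So it lies in $U_R$. By
Definition~\ref{def:wf}, $\gamma$ has at most $\alpha|\gamma|$ open edges, which
contradicts $\G_n$.
\end{proof}

For a cube $S$, let $S^+$ be the box of sites within distance one of $S$. Call
$S$ a \emph{contact} if it is frustrated and $S^+$ meets two distinct infinite
clusters. Let $X_n$ be the number of contacts that meet $B_{2n}$. For $m\ge1$,
let $\mathcal E_m$ be the event that two distinct infinite clusters meet $B_m$.

\begin{lemma}\label{lem:contacts}
For large $n$, on $\mathcal E_m\cap\G_n$ we have $X_n\ge(n-m)/(2\ell+R)$.
\end{lemma}

\begin{proof}
Let $m\le r\le n$. The sphere $\Sigma=\{x:|x|=r\}$ is connected and meets two
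distinct infinite clusters. We claim that some contact has a site within
distance $\ell$ of $\Sigma$. This proves the lemma, since one cube can play this
role for at most $2\ell+R$ values of $r$.

Suppose that the claim fails. Then:
\begin{itemize}
\item[$(*)$] if $x,y\notin W$, $|x-y|\le1$, and $x$ is within distance $\ell$ of
$\Sigma$, then $\Cl(x)=\Cl(y)$.
\end{itemize}
Let $H$ be a component of $W$ that meets $\Sigma$. The outer endpoints of
$\partial\widehat H$ are adjacent to $H$ and do not belong to it, so they lie
outside $W$. By Lemma~\ref{lem:W} and \eqref{eq:iso}, they are within distance
$\ell$ of $\Sigma$. By Lemma~\ref{lem:count}(a) and $(*)$, they all belong to
one infinite cluster, which we call $I(H)$. Any infinite cluster that meets
$\widehat H$ must leave it through an edge of $\partial\widehat H$, and so
equals $I(H)$.

Label a site $x\in\Sigma$ by $\Cl(x)$ if $x\notin W$, and by $I(H)$ if $x$
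belongs to the component $H$ of $W$. Two neighbors $x,y\in\Sigma$ receive the
same label. This is clear if both are in $W$, and it follows from $(*)$ if
neither is. If $x\in H$ and $y\notin W$, then $y$ either lies in $\widehat H$ or
is an outer endpoint of $\partial\widehat H$; in both cases $\Cl(y)=I(H)$.

The label is therefore constant on $\Sigma$. But a site that belongs to an
infinite cluster is labeled by that cluster, and $\Sigma$ meets two of them.
This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:surgery}
There is $\delta=\delta(d,\beta,R)>0$ such that, for every frustrated cube $S$,
\[
 \pi(\partial S^+\text{ contains a bridge})
 \ge\delta\,\pi(S\text{ is a contact}).
\]
\end{lemma}

\begin{proof}
Put $\Lambda=S^+$. Let $\mathcal A$ be the event that there are edges
$u'u,v'v\in\partial\Lambda$, with distinct inner endpoints $u'$ and $v'$, such
that $u$ and $v$ lie in distinct infinite clusters once $\overline E_\Lambda$ is
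deleted. This event depends only on the bonds off $\overline E_\Lambda$. It
occurs if $S$ is a contact: take an infinite self-avoiding open path from
$\Lambda$ in each of the two clusters, and consider the last exits of these
paths from $\Lambda$.

Condition on an exterior configuration of spins and bonds in $\mathcal A$. Fix a
frustrated plaquette in $S$. The box $\Lambda$ is $2$-connected. By Menger's
theorem, it contains two vertex-disjoint paths, possibly of length zero, from
$u'$ and $v'$ to the plaquette, each meeting the plaquette only in its last
site. Join these last sites by one of the two arcs of the plaquette. This gives
two self-avoiding paths from $u$ to $v$ with interior in $\Lambda$, and their
coupling products are opposite.

Select the path whose product equals $\omega_u\omega_v$. The spins in $\Lambda$
can be chosen so that all its edges are satisfied. Open these edges and close
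the rest of $\overline E_\Lambda$. By (ES1), this configuration has conditional
probability at least some $\delta>0$. In it the path is the only connection
between two infinite exterior clusters, so $u'u$ is a bridge.
\end{proof}

\subsection{Uniqueness at low temperature}

\begin{theorem}\label{thm:unique}
Let $d\ge2$ and let $J$ be well frustrated. For every $\beta>\beta_d$ and every
Gibbs state for $(J,\beta)$, the ES lift satisfies
\[
 \pi(N_\infty=1)=1 .
\]
In particular, if $0<\lambda<1$, then for $P_\lambda$-almost every $J$ this
holds simultaneously for all $\beta>\beta_d$ and all Gibbs states.
\end{theorem}

\begin{proof}
An edge belongs to $\partial S^+$ for at most $2\cdot3^d$ cubes $S$. If $S$ meets
$B_{2n}$ and $n$ is large, the edges of $\partial S^+$ lie inside $B_{3n}$.
Summing Lemma~\ref{lem:surgery} over these cubes and using
Proposition~\ref{prop:bridges}, we obtain
\[
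 \E_\pi X_n\le2\cdot3^d\delta^{-1}\,\E_\pi Y_n\le C\ell^2 .
\]
By Lemma~\ref{lem:contacts} and Markov's inequality,
\[
 \pi(\mathcal E_m)\le\pi(\G_n^c)+\frac{C\ell^2(2\ell+R)}{n-m}
 \longrightarrow0\qquad(n\to\infty).
\]
Since $\{N_\infty\ge2\}=\bigcup_m\mathcal E_m$, we have $N_\infty\le1$ almost
surely. Proposition~\ref{prop:bridges} gives $N_\infty\ge1$, and
Lemma~\ref{lem:typical} gives the last assertion.
\end{proof}

The theorem has a consequence that mentions only the spins.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:unique}, almost surely there is no
partition of $\Z^d$ into two infinite connected sets such that all edges between
them are unsatisfied.
\end{corollary}

\begin{proof}
Almost surely $\G_n$ holds for all large $n$, so all components of $W$ are
finite by Lemma~\ref{lem:W}. Each of the two sets therefore contains a site
outside $W$. These two sites lie in the unique infinite cluster. An open path
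between them crosses from one set to the other along a satisfied edge.
\end{proof}

\begin{remark}\label{rem:sharp}
The condition $0<\lambda<1$ cannot be dropped. If $N_\infty\le1$ and $J\equiv1$,
then (ES2) gives $\mu(\omega_x\omega_y)=\nu(y\in\Cl(x))\ge0$. For $d\ge3$ and
large $\beta$, Dobrushin's state~\cite{Dob} has $\mu(\omega_x\omega_y)<0$ when
$x$ and $y$ are on opposite sides of the interface. So it has $N_\infty\ge2$
with positive probability. Flipping one sublattice gives the same conclusion
for $J\equiv-1$.
\end{remark}

\section{All temperatures in high dimension}

When the Gibbs state is unique, the classical argument applies. We include the
short verification; compare~\cite{GKN}.

\begin{lemma}\label{lem:BK}
Let $0<\lambda<1$, and suppose that there is a unique Gibbs state $\mu_J$ at
inverse temperature $\beta$ for $P_\lambda$-almost every $J$. Then the joint law
of $(J,\omega,\eta)$ is translation invariant, and $N_\infty\le1$ almost surely.
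\end{lemma}

\begin{proof}
The state $\mu_J$ is the limit of the finite-volume states with plus boundary
conditions, so it is measurable in $J$. By uniqueness it is translation
covariant. If $J'$ differs from $J$ only at $e=xy$, uniqueness also shows that
$d\mu_{J'}/d\mu_J$ is proportional to $e^{-2\beta J_e\omega_x\omega_y}$. This
density therefore lies in $[e^{-4\beta},e^{4\beta}]$. Given $\omega$ and all
couplings and bonds off $e$, each value of $J_e$ thus has probability at least
some $c>0$. So $e$ is open with conditional probability at least $cp$, and
closed with conditional probability at least $1-p$. A translation-invariant bond
process with this finite-energy property has at most one infinite
cluster~\cite{BK,GKN}.
\end{proof}

The hypothesis of the lemma holds above the critical temperature of the
ferromagnet~\cite{New}. That range does not reach $\beta_d$, so we use the
following auxiliary statement, proved in Appendix~\ref{app:high}.

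\begin{proposition}\label{prop:high}
If $d$ is large, $\lambda=1/2$ and $\beta\le d^{-3/4}$, then the Gibbs state is
unique for $P_\lambda$-almost every $J$.
\end{proposition}

\begin{theorem}\label{thm:alltemp}
There is $d_0$ such that the following holds for $d\ge d_0$, $\lambda=1/2$ and
every $\beta\in(0,\infty)$. For $P_\lambda$-almost every $J$, the ES lift of
every Gibbs state satisfies $\pi(N_\infty\le1)=1$.
\end{theorem}

\begin{proof}
By \eqref{eq:values}, $\beta_d<d^{-3/4}$ for large $d$. For $\beta>\beta_d$ use
Theorem~\ref{thm:unique}. For $\beta\le\beta_d$ use Proposition~\ref{prop:high}
and Lemma~\ref{lem:BK}.
\end{proof}

\section{Magnetization, replica overlap and signed FK percolation}

\subsection{Companions and their imbalance}

We recall the construction of~\cite{GNS}. Let $r(x,y)$ be the product of the
couplings along an open path from $x$ to $y$, and let $r(x,y)=0$ if there is no
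such path. Open edges are satisfied, so $r(x,y)=\omega_x\omega_y$ whenever $x$
and $y$ are connected. Suppose that $N_\infty\le1$, and let $I$ be the infinite
cluster, with $I=\varnothing$ if there is none. The relation $r=1$ splits $I$
into two \emph{signed ferromagnetic} (sf) companions, which may be empty. For
two independent replicas put $s=r^{(1)}r^{(2)}$. The relation $s=1$ splits
$I^{(1)}\cap I^{(2)}$ into two \emph{paired coherent} (pc) companions.

For a finite set $\Lambda$ and companions $C^A,C^B$, the \emph{imbalance} is
\[
 \frac{\bigl|\,|C^A\cap\Lambda|-|C^B\cap\Lambda|\,\bigr|}{|\Lambda|}.
\]
We denote it by $\Dsf_\Lambda$ in one replica and by $\Dpc_\Lambda$ in two. Both
are functions of the couplings and the bonds alone. The sampled magnetization
and overlap are
\[
 M_\Lambda:=\frac1{|\Lambda|}\sum_{x\in\Lambda}\omega_x,\qquad
 Q_\Lambda:=\frac1{|\Lambda|}\sum_{x\in\Lambda}\omega^{(1)}_x\omega^{(2)}_x .
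\]

In the rest of the section $0<\lambda<1$, and one of the following holds:
\begin{itemize}
\item[(A)] $\beta>\beta_d$;
\item[(B)] the Gibbs state at $\beta$ is unique for $P_\lambda$-almost every
$J$.
\end{itemize}
For $\lambda=1/2$ and $d\ge d_0$, every $\beta$ is covered. By
Theorem~\ref{thm:unique} and Lemma~\ref{lem:BK}, for almost every $J$ all Gibbs
states have the $0/1$ property. In particular, this hypothesis can be deleted
from \cite[Theorems~5.7 and~8.5]{GNS}. We now dispense with the other two.

\subsection{FK characterization in all Gibbs states}

\begin{theorem}\label{thm:order}
Assume \textup{(A)} or \textup{(B)}. For $P_\lambda$-almost every $J$, the
following holds for all Gibbs states $\mu,\mu^{(1)},\mu^{(2)}$, the two replicas
being sampled independently from the lifts of $\mu^{(1)}$ and $\mu^{(2)}$.
\begin{enumerate}
\item[\textup{(i)}] For all $x$ and $y$,
\[
 \mu(\omega_x\omega_y)=\E[r(x,y)],\qquad
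 \mu^{(1)}(\omega_x\omega_y)\,\mu^{(2)}(\omega_x\omega_y)=\E[s(x,y)].
\]
\item[\textup{(ii)}] Almost surely, as $n\to\infty$,
\[
 |M_{B_n}|-\Dsf_{B_n}\longrightarrow0,\qquad
 |Q_{B_n}|-\Dpc_{B_n}\longrightarrow0 .
\]
In case \textup{(A)}, with $\chi=\chi(d,\beta)$ from \eqref{eq:chi}, every
finite $\Lambda$ satisfies
\[
 \E\bigl(|M_\Lambda|-\Dsf_\Lambda\bigr)^2\le\frac{\chi}{|\Lambda|},\qquad
 \E\bigl(|Q_\Lambda|-\Dpc_\Lambda\bigr)^2\le\frac{4\chi}{|\Lambda|}.
\]
\item[\textup{(iii)}] If $\mu$ is extremal and not invariant under the global
spin flip, the sf companions have a labeling $C^+,C^-$, measurable in $\eta$,
such that
\[
 \mu(\omega_x)=\nu(x\in C^+)-\nu(x\in C^-)\qquad\text{for every }x .
\]
If $\mu^{(1)}$ and $\mu^{(2)}$ are two such states, the same formula holds for
$\mu^{(1)}(\omega_x)\mu^{(2)}(\omega_x)$, with the pc companions and the measure
$\nu^{(1)}\otimes\nu^{(2)}$.
\end{enumerate}
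\end{theorem}

\begin{proof}
(i) If $x$ and $y$ are connected, then $\omega_x\omega_y=r(x,y)$. Otherwise the
$0/1$ property puts one of them in a finite cluster, and (ES2) gives
$\E[\omega_x\omega_y\mid\eta]=0$. This proves the first identity. The second
follows by independence.

(ii) The spin is constant on each sf companion and takes opposite values on the
two. The same is true of $\omega^{(1)}_x\omega^{(2)}_x$ on the pc companions.
Hence
\begin{align}
 |\Lambda|\,\bigl||M_\Lambda|-\Dsf_\Lambda\bigr|
 &\le\Bigl|\sum_{x\in\Lambda\setminus I}\omega_x\Bigr|,\label{eq:r1}\\
 |\Lambda|\,\bigl||Q_\Lambda|-\Dpc_\Lambda\bigr|
 &\le\Bigl|\sum_{x\in\Lambda\setminus I^{(1)}}
        \omega^{(2)}_x\,\omega^{(1)}_x\Bigr|
 +\Bigl|\sum_{x\in\Lambda\setminus I^{(2)}}
        \mathbf 1_{\{x\in I^{(1)}\}}\omega^{(1)}_x\,\omega^{(2)}_x\Bigr|.
 \label{eq:r2}
\end{align}
Each of the three sums has the form $F=\sum_{x\in\Lambda\setminus I}a_x\omega_x$
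for one replica, with weights $|a_x|\le1$ that are independent of this replica.
By (ES2), given $\eta$ and the weights, the finite clusters contribute
independent centered terms. So
\begin{equation}\label{eq:var}
 \E F^2\le\E\sum_{\Cl\text{ finite}}|\Cl\cap\Lambda|^2
 \le\sum_{x\in\Lambda}
 \E\bigl[\,|\Cl(x)|\,\mathbf 1\{|\Cl(x)|<\infty\}\bigr].
\end{equation}
In case (A) this is at most $\chi|\Lambda|$, which gives the two mean-square
bounds. Almost sure convergence follows because $\sum_n|B_n|^{-1}<\infty$.

In case (B), take $\Lambda=B_n$ and fix $k$. As in \eqref{eq:var}, the part of
$F$ that comes from clusters of size at most $k$ has second moment at most
$k|B_n|$. It is therefore $o(|B_n|)$ almost surely. The remaining part is at most
$\#\{x\in B_n:k<|\Cl(x)|<\infty\}$ in absolute value. Under the
translation-invariant joint law of Lemma~\ref{lem:BK}, the ergodic theorem shows
that this set has a limiting density, and that the density tends to zero almost
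surely as $k\to\infty$. Thus $F=o(|B_n|)$ almost surely, for almost every $J$.

(iii) Distinct extremal states are mutually singular. So there is a set
$\mathcal B$ of spin configurations with $\mu(\mathcal B)=1$ and
$\mu(-\mathcal B)=0$. By (ES2), the law of $\omega$ given $\eta$ is a mixture
$t\kappa+(1-t)\bar\kappa$. Here $\kappa$ gives $I$ one of its two compatible
spin assignments and colors the finite clusters fairly, and $\bar\kappa$ is the
global flip of $\kappa$. For almost every $\eta$, the mixture gives mass one to
$\mathcal B$ and mass zero to $-\mathcal B$. If $0<t<1$, we would have both
$\bar\kappa(\mathcal B)=1$ and $\bar\kappa(\mathcal B)=\kappa(-\mathcal B)=0$.
Hence $t\in\{0,1\}$, and the spins on $I$ are almost surely a function of
$\eta$.

Put $C^\pm=\{x\in I:\omega_x=\pm1\}$. Finite clusters contribute zero to
$\mu(\omega_x)$, which gives the formula. For two replicas use
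$C^\pm=\{x\in I^{(1)}\cap I^{(2)}:\omega^{(1)}_x\omega^{(2)}_x=\pm1\}$.
\end{proof}

The next corollary removes the density hypothesis from the criterion for order.

\begin{corollary}\label{cor:criterion}
In the setting of Theorem~\ref{thm:order}, almost surely
\[
 \limsup_n|Q_{B_n}|=\limsup_n\Dpc_{B_n},\qquad
 \liminf_n|Q_{B_n}|=\liminf_n\Dpc_{B_n},
\]
and $Q_{B_n}$ converges if and only if $\Dpc_{B_n}$ does. Thus the overlap fails
to vanish exactly when the pc companions are asymptotically unbalanced.

If both states are extremal, these upper and lower limits are almost surely
constant, and
\[
 \limsup_n\bigl|\E Q_{B_n}\bigr|\le\limsup_n\Dpc_{B_n}.
\]
If in addition $\Dpc_{B_n}$ converges, then $\E Q_{B_n}$ converges and
$|\lim\E Q_{B_n}|=\lim\Dpc_{B_n}$. The same statements hold for $M_{B_n}$ and
$\Dsf_{B_n}$.
\end{corollary}

\begin{proof}
The two identities follow from Theorem~\ref{thm:order}(ii). Since
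$Q_{B_{n+1}}-Q_{B_n}\to0$, the sequence $Q_{B_n}$ converges whenever its
absolute value does. The upper and lower limits of $Q_{B_n}$ and of $|Q_{B_n}|$
are tail measurable, and a product of extremal states is tail trivial. The
remaining assertions follow from Fatou's lemma and bounded convergence. The
proof for the magnetization is the same.
\end{proof}

Finally, the correspondence between spin states and FK states needs no
restriction. We use the term \emph{FK Gibbs state} in the sense of
\cite[Section~3]{GNS}.

\begin{corollary}
Assume \textup{(A)} or \textup{(B)}. For $P_\lambda$-almost every $J$, the map
$\mu\mapsto\nu$ is an affine bijection from the flip-invariant Gibbs states onto
the set of all FK Gibbs states. Every FK Gibbs state has the $0/1$ property.
\end{corollary}

\begin{proof}
The FK marginal of a lift with the $0/1$ property is an FK Gibbs state
\cite[Theorem~3.7]{GNS}. Conversely, color all clusters of an FK Gibbs state
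fairly and independently. In each finite volume the probability of a coloring
cancels the FK cluster weight and leaves \eqref{eq:ES}. This is Step~2 in the
proof of the cited theorem, and that calculation does not use the number of
infinite clusters. The result is the lift of a flip-invariant Gibbs state, so it
has the $0/1$ property. The map is thus onto. It is injective because, in a
flip-invariant state with $N_\infty\le1$, the law of $\omega$ given $\eta$ must
be this fair coloring.
\end{proof}

\appendix
\section{Gibbs uniqueness at high temperature}\label{app:high}

We prove Proposition~\ref{prop:high}. High-temperature estimates that exploit
the random signs go back at least to Fr\"ohlich and Zegarli\'nski~\cite{FZ};
see~\cite{Pei2} for susceptibility bounds at $\beta$ of order $d^{-1/2}$. We need
control of all boundary conditions, but only in a much smaller range, and we
make no attempt at optimality. The proof combines a finite-size recursion in the
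spirit of Dobrushin and Shlosman~\cite{DS} with two known results.

\begin{itemize}
\item Let $X$ be a symmetric $n\times n$ matrix whose nonzero entries are
independent fair signs, up to symmetry, with at most $k$ in each row. Then
$\E\|X\|\le C(\sqrt k+\sqrt{\log n})$
\cite[Theorem~1.1 and Corollary~3.2]{BvH}. Moreover, $\|X\|$ is a convex
Lipschitz function of the signs, so it exceeds $\E\|X\|+t$ with probability at
most $e^{-ct^2}$ \cite[Theorem~6.10]{BLM}. The constants are universal.
\item Consider an Ising measure proportional to
$\exp(\frac12\langle\omega,A\omega\rangle+\langle h,\omega\rangle)$, with
$0\preceq A\prec\mathrm{Id}$ and any $h$. Its heat-bath dynamics, with rate one
at each site, has spectral gap at least $1-\|A\|$ \cite[Theorem~1]{EKZ}.
\end{itemize}

Put $L=d^3$. Call $y$ \emph{regular} if the matrix of couplings inside $B_L(y)$
has norm at most $d^{3/4}/4$. By the first result, for large $d$ a site is
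irregular with probability at most $e^{-cd^{3/2}}$. Put
$\varepsilon(y)=e^{-d^2/40}$ if $y$ is regular, and $\varepsilon(y)=1$
otherwise. Write $\mu_\Lambda^\tau$ for the Gibbs measure in a finite set
$\Lambda$ with boundary condition $\tau$.

\begin{lemma}\label{lem:local}
Let $d$ be large and $\beta\le d^{-3/4}$. If $\tau$ and $\tau'$ differ only at
$y\notin\Lambda$, then the marginals of $\mu_\Lambda^\tau$ and
$\mu_\Lambda^{\tau'}$ on $\Lambda\setminus B_L(y)$ are at total variation
distance at most $\varepsilon(y)$.
\end{lemma}

\begin{proof}
We may assume that $y$ is regular. We have
$d\mu_\Lambda^{\tau'}/d\mu_\Lambda^\tau=g/\mu_\Lambda^\tau(g)$, where $g$
depends only on the neighbors of $y$ and $e^{-4d\beta}\le g\le e^{4d\beta}$. Let
$G(\xi)$ be the expectation of $g$ under $\mu_\Lambda^\tau$, given the spins
$\xi$ on $\Lambda\setminus B_L(y)$. The distance in question is at most
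$e^{4d\beta}(\max G-\min G)$.

The function $G$ depends on at most $(2L+3)^d$ spins, those adjacent to
$B_L(y)$. Let $\rho$ be the conditional measure on $\Lambda\cap B_L(y)$ given
$\xi$. Flipping one of these spins either leaves $\rho$ unchanged, or tilts it
by $f=e^{\pm2\beta\omega_w}$ for a site $w$ with $|w-y|=L$. In the second case
$G$ changes by $\Cov_\rho(g,f)/\rho(f)$.

The interaction matrix of $\rho$ has norm at most $1/4$. Adding
$\frac14\mathrm{Id}$ to it does not change $\rho$. By the second result above,
the heat-bath semigroup $P_t$ of $\rho$ has gap at least $1/2$. Let $P'_t$ be
the semigroup in which $w$ is never updated. It is self-adjoint and fixes $f$,
so
\[
 \Cov_\rho(g,f)=\rho\bigl(f\,(P'_tg-P_tg)\bigr)
 +\rho\bigl(f\,(P_tg-\rho(g))\bigr).
\]
Run both dynamics from the same configuration, with the same clocks and the same
update variables. They can differ at a neighbor of $y$ at time $t$ only if the
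clocks along some self-avoiding path of $L$ sites starting at $w$ have rung in
order. This has probability at most $(2dt)^L/L!\le(2edt/L)^L$, which equals
$e^{-L}$ for $t=d^2/(2e^2)$. Hence
\[
 |\Cov_\rho(g,f)|\le\|f\|_\infty\|g\|_\infty\bigl(2e^{-L}+e^{-t/2}\bigr)
 \le3e^{2\beta+4d\beta}e^{-d^2/30}.
\]
The distance is thus at most $3(2L+3)^de^{4\beta+8d\beta}e^{-d^2/30}$, which is
below $e^{-d^2/40}$ for large $d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
Fix a site $x$. For a finite $\Lambda\ni x$ and $y\notin\Lambda$, let
$D_\Lambda(y)$ be the largest change in $\mu_\Lambda^\tau(\omega_x=1)$ that a
flip of $\tau_y$ can cause, over all $\tau$. Put $L'=2L+1$ and suppose that
$|y-x|>L'$. Let
\[
 \Sigma=\{z\in\Lambda:|z-y|=L'\},\qquad
 \Lambda'=\Lambda\setminus B_{L'}(y).
\]
Given the spins on $\Sigma$, the law of $\omega_x$ is that of a Gibbs measure in
$\Lambda'$, and it does not depend on $\tau_y$. Changing the spins on $\Sigma$
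one at a time and using Lemma~\ref{lem:local}, we get
\[
 D_\Lambda(y)\le\varepsilon(y)\sum_{z\in\Sigma}D_{\Lambda'}(z).
\]
If $kL'<|y-x|$, we can iterate $k$ times. Each step removes a box from the
volume, so
\[
 D_\Lambda(y)\le Z_k(y):=\sum_{y_1,\dots,y_k}\ \prod_{i=0}^{k-1}
 \varepsilon(y_i),
\]
where $y_0=y$, consecutive points are at distance $L'$, and all pairwise
distances are at least $L'$. The boxes $B_L(y_i)$ are disjoint, so the factors
are independent under $P_\lambda$. For large $d$,
\[
 \E Z_k(y)\le\Bigl[(2L'+1)^d\bigl(e^{-d^2/40}+e^{-cd^{3/2}}\bigr)\Bigr]^k
 \le2^{-k}.
\]
Take $k=\lfloor n/(2L')\rfloor$. The expectations of $\sum_{|y|=n+1}Z_k(y)$ are
summable in $n$, so these sums tend to zero almost surely. They depend neither
on $x$ nor on $\Lambda$.

Now let $T$ be finite, let $x\notin T$, and apply the bound with
$\Lambda=B_n\setminus T$ and $n$ large. Given $\omega_T$, the influence of the
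spins outside $B_n$ on the law of $\omega_x$ tends to zero. Hence all Gibbs
states have the same conditional law of $\omega_x$ given $\omega_T$, for every
$x$ and $T$, and so they coincide.
\end{proof}

\end{document}
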